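\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{crll}[thrm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Qrb}{\mathbf{Q}}
\newcommand{\Mean}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bX}{\boldsymbol{X}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Approximate Nash equilibria in games with absorption:\\
a second moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

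\begin{document}
\maketitle

\begin{abstract}
Campi and Fischer proved that, under non-degenerate noise, an almost surely
continuous feedback solution of a mean field game with absorption yields
$\epsilon$-Nash equilibria for the associated games with many players. We give
a short proof of their theorem in its original generality, with chaotic initial
distributions, path-dependent strategies and deviations that use full state
information. Each player receives a Girsanov weight of her own. The weighted
players are pairwise orthogonal, so that a variance computation and Gronwall's
lemma give the mean field limit. The same weight turns a deviation into an
admissible control for the limit problem. No regularity of the absorbing
boundary is needed. For independent initial states and Lipschitz running costs,
the approximation error is of order at most $N^{-1/2}$.
\end{abstract}

\section{Introduction} \label{SectIntro}

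The mean field games of Lasry and Lions \cite{LL} and of Huang, Malham\'e and
Caines \cite{HMC} describe symmetric games with a very large number of players.
To justify such a description, one shows that the strategy which solves the
limit game is almost a best response when all $N$ players adopt it. Campi and
Fischer \cite{CF} did this for games in which a player drops out as soon as her
state leaves an open set $O\subset\R^d$. The states evolve according to
\[
 dX_i(t)=\bigl(u_i(t,\bX)+\bar b(t,X_i(t),m^N(t))\bigr)dt+\sigma\,dW_i(t),
 \qquad i\in\{1,\dots,N\},
\]
where $m^N(t)$ is the average of a function $w$ over the players still present
at time $t$. Both the absorption and the feedback strategies make the drift a
discontinuous function of the trajectories. The usual pathwise comparison with
independent copies of the limit process is therefore unavailable.

The aim of this paper is to give an elementary proof of the approximation
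theorem of Campi and Fischer \cite[Theorem~5.1]{CF}. Their results on existence
of solutions and on degenerate noise are not discussed here. We obtain the
following.
\begin{itemize}
\item We prove the theorem under its original hypotheses; see
Theorem~\ref{ThNash}. The tools are Girsanov's theorem, It\^o's isometry and
Gronwall's lemma, together with a matching of the initial states and one
application of the mapping theorem. No result from \cite{CF} and no
propagation of chaos theorem is invoked.
\item If the initial states are i.i.d.\ with the limit law, or if the strategy
is Markovian, the same proof needs no continuity of the strategy. For Lipschitz
running costs, it then gives an error bound; see Corollary~\ref{CrllRate}.
\end{itemize}

The idea is easiest to see for i.i.d.\ initial states. Let $\theta$ be the law
of the optimal state process in the limit game, and $m$ the limit analogue of
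$m^N$. Let $L_i$ be the Girsanov density that replaces $m^N$ by $m$ in the
equation of player $i$ alone. Under the density $L_iL_j$, two players $i\neq j$
who do not deviate are exactly independent with law $\theta$. Hence, if $g$ is
bounded and centered under $\theta$, the variables $L_i\,g(X_i)$ are
\emph{orthogonal}, and their average is of order $N^{-1/2}$. Removing the
weights costs an error of the size of $L_i-1$. By It\^o's isometry, this error
is controlled by the past values of $m^N-m$, and Gronwall's lemma closes the
estimate. To deal with chaotic initial states, we modify each trajectory on a
short initial time interval so that the new starting points are i.i.d. The
extra drift goes into the same weight. With high probability the exit time does
not change at all, so its continuity properties never have to be studied.

\paragraph{Related literature}
The proof in \cite{CF} proceeds by tightness of the empirical measures,
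identification of their limits through a martingale problem, and a uniqueness
theorem for the McKean--Vlasov equation. It also needs the almost sure
continuity of exit times and, for the deviating player, relaxed controls and
the chattering lemma. None of these steps appears below. Lacker \cite{La18}
later proved propagation of chaos for measurable drifts by combining Girsanov's
theorem with Sanov's theorem and Varadhan's lemma. This approach yields
approximate Nash equilibria without continuity of the strategy, in \cite{La20}
for games without absorption and in Campi, Ghio and Livieri \cite{CGL} for
games with absorption. Common noise is added by Burzoni and Campi \cite{BC}.
These four papers assume i.i.d.\ initial states. Rates for bounded measurable
interactions can be obtained from relative entropy or from the density of the
whole particle system, as in Jabin and Wang \cite{JW} and Jabir \cite{Ja}.
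Those arguments rest on exponential estimates for sums of $N$ terms, where we
only need a variance.

Several of our ingredients are known. The scheme of a variance bound followed
by Gronwall's lemma is that of the classical coupling proof \cite{Sz}. Changes
of measure acting on finitely many particles are the partial Girsanov
transforms of Jabir, Talay and Toma\v{s}evi\'c \cite{JTT}, applied to absorbed
particles in \cite{GLT}. Closest to ours is the proof of part (3) of the
propagation of chaos theorem in \cite{La18}. It uses the very densities
$L_1\cdots L_k$ to upgrade a convergence already established by large
deviations. An $L^2$ estimate for Girsanov densities similar to
\eqref{EqIsometry} occurs in the uniqueness proof of \cite{CF}. Steering one
trajectory into another and compensating by a density is the coupling by change
of measure of Arnaudon, Thalmaier and Wang \cite{ATW}, which Huang \cite{Hu}
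applies to particle systems. The matching of initial states is due to Hauray
and Mischler \cite{HM}. What we have not found in the literature is the use of
all the one-player weights at once, through their orthogonality, to prove the
mean field limit itself.

\paragraph{Structure of the paper}
Section~\ref{SectPrelim} lists the hypotheses and the standard facts we rely
on. Sections~\ref{SectNPlayer} and~\ref{SectMFG} recall the games from
\cite{CF}. The theorem is stated and proved in Section~\ref{SectNash}. The
Appendix contains the matching lemma.

\section{Preliminaries and hypotheses} \label{SectPrelim}

Fix $T>0$ and $d,d_0\in\mathbb N$, and give
$\mathcal X\doteq\mathbf C([0,T],\R^d)$ the supremum norm $\|\cdot\|$. A Borel
function on $[0,T]\times\mathcal X^N$ is \emph{progressive} if its value at
time $t$ depends only on the trajectories up to $t$. All stochastic bases
satisfy the usual hypotheses. The data of the games are sets
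$O,\Gamma\subset\R^d$, a matrix $\sigma\in\R^{d\times d}$, and functions
\begin{align*}
 &w\colon\R^d\to\R^{d_0}, &
 &\bar b\colon[0,T]\times\R^d\times\R^{d_0}\to\R^d,\\
 &F\colon[0,T]\times\R^d\to[0,\infty), &
 &f\colon[0,T]\times\R^d\times\R^{d_0}\times\Gamma\to[0,\infty).
\end{align*}
The hypotheses of \cite{CF} are in force throughout:
\begin{itemize}
\item[(H1)] $w,\bar b,f,F$ are Borel and bounded by a constant $K$.
\item[(H2)] $w,f,F$ are continuous, and so is $\bar b(t,\cdot,\cdot)$,
uniformly in $t$.
\item[(H3)] $\bar b(t,\cdot,\cdot)$ is Lipschitz, with a constant independent
of $t$.
\item[(H4)] $\Gamma$ is non-empty, compact and convex.
\item[(H5)] $O$ is non-empty, open and bounded, with a $C^2$ boundary.
\item[(ND)] $\sigma$ is invertible.
\end{itemize}
For $\phi\in\mathcal X$, set
$\tau(\phi)\doteq\inf\{t\in[0,T]:\phi(t)\notin O\}$, where
$\inf\emptyset=\infty$. The cost of a trajectory $\phi$, given an environment
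$y\colon[0,T]\to\R^{d_0}$ and actions $\gamma\colon[0,T]\to\Gamma$, is the
bounded quantity
\[
 G(\phi,y,\gamma)\doteq\int_0^{\tau(\phi)\wedge T}
 f\bigl(t,\phi(t),y(t),\gamma(t)\bigr)dt
 +F\bigl(\tau(\phi)\wedge T,\phi(\tau(\phi)\wedge T)\bigr).
\]

We use Girsanov's theorem in the following two forms; see
\cite[Sections 3.5 and 5.3]{KS} and \cite[V.27]{RW}.
\begin{itemize}
\item[(G1)] Let $W$ be an $(\mathcal F_t)$-Wiener process in $\R^k$ under
$\Prb$, and $\beta$ a progressively measurable process with $|\beta|\le c$.
The solution $L$ of $dL=-L\beta\cdot dW$, $L(0)=1$, is a positive martingale,
and $\Mean[L(t)^p]\le e^{|p^2-p|c^2T/2}$ for all $p\in\R$. The probability
measure $L(T)\cdot\Prb$ is equivalent to $\Prb$ and agrees with it on
$\mathcal F_0$. Under this measure, $W+\int_0^\cdot\beta\,dt$ is an
$(\mathcal F_t)$-Wiener process.
\item[(G2)] Let $a$ be a bounded progressive functional and $\Sigma$ an
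invertible matrix. For every initial distribution, the equation
$dX=a(t,X)dt+\Sigma\,dW$ has a weak solution, unique in law, and this law is
equivalent to that of $X(0)+\Sigma W$. On any basis carrying a Wiener process
and an $\mathcal F_0$-measurable initial value, a solution is obtained by a
change of measure as in (G1).
\end{itemize}

\section{The games with $N$ players} \label{SectNPlayer}

Let $\nu_N$ be a probability measure on $(\R^d)^N$ that is invariant under
permutations of the coordinates and has support in $O^N$. An individual
strategy is a progressive function $[0,T]\times\mathcal X^N\to\Gamma$, and
$\mathcal U_N$ is the set of these. Under a strategy vector
$\bu=(u_1,\dots,u_N)$, the states $\bX=(X_1,\dots,X_N)$ satisfy
\begin{equation} \label{EqNPlayer}
 dX_i(t)=\bigl(u_i(t,\bX)+\bar b(t,X_i(t),m^N(t))\bigr)dt+\sigma\,dW_i(t),
 \qquad \bX(0)\sim\nu_N.
\end{equation}
Here $W_1,\dots,W_N$ are independent Wiener processes, and $m^N(t)$ is the
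arithmetic mean of $w(X_j(t))$ over those $j$ with $\tau(X_j)>t$. If there is
no such $j$, then $m^N(t)\doteq w(0)$. By (G2), Eq.~\eqref{EqNPlayer} has a
weak solution, unique in law, for every $\bu$. Thus every strategy vector is
admissible in the sense of \cite{CF}. Player $i$ pays
\[
 J_i^N(\bu)\doteq\Mean\bigl[G\bigl(X_i,m^N,u_i(\cdot,\bX)\bigr)\bigr].
\]
Write $[\bu^{-i},v]$ for $\bu$ with its $i$-th entry changed to $v$.

\begin{defn}
A strategy vector $\bu$ is an \emph{$\epsilon$-Nash equilibrium} if
$J_i^N(\bu)\le J_i^N([\bu^{-i},v])+\epsilon$ for all $i$ and all
$v\in\mathcal U_N$.
\end{defn}

\section{The mean field game} \label{SectMFG}

Let $\nu$ be a probability measure with support in $O$. Let
$\mathfrak p=(\mathfrak p(t))_{t\in[0,T]}$ be a Borel flow of probability
measures on $\R^d$, and set $m(t)\doteq\int w\,d\mathfrak p(t)$. An
\emph{open-loop control} consists of a stochastic basis, a Wiener process $W$,
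an $\mathcal F_0$-measurable variable $\xi$ with law $\nu$, and a progressively
measurable $\Gamma$-valued process $\alpha$. By (H3), it determines a state
process through
\begin{equation} \label{EqLimit}
 dY(t)=\bigl(\alpha(t)+\bar b(t,Y(t),m(t))\bigr)dt+\sigma\,dW(t),
 \qquad Y(0)=\xi.
\end{equation}
Let $V(\nu;\mathfrak p)$ be the infimum of $\Mean[G(Y,m,\alpha)]$ over all
open-loop controls. For $u\in\mathcal U_1$, Eq.~\eqref{EqLimit} with
$\alpha(t)=u(t,Y)$ has a weak solution, unique in law, by (G2). Denote its law
by $\theta$ and its expected cost by $J(\nu,u;\mathfrak p)$.

\begin{defn} \label{DefMFG}
The triple $(\nu,u,\mathfrak p)$ is a \emph{feedback solution of the mean field
game} if
\begin{itemize}
\item[(i)] $J(\nu,u;\mathfrak p)=V(\nu;\mathfrak p)$;
\item[(ii)] $\mathfrak p(t)=\theta(\phi(t)\in\cdot\mid\tau(\phi)>t)$ whenever
$\theta(\tau>t)>0$.
\end{itemize}
\end{defn}

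Let $\Theta_\nu$ be the law of $\xi+\sigma W$. The support of $\nu$ is compact,
so $\kappa\doteq\dist(\supp\nu,\R^d\setminus O)$ is positive. A Wiener process
stays in a given ball around the origin up to time $T$ with positive
probability, and $\theta$ is equivalent to $\Theta_\nu$ by (G2). Consequently,
\begin{equation} \label{EqSurvival}
 q(t)\doteq\theta(\tau>t)\ge q(T)>0,\qquad t\in[0,T].
\end{equation}

\section{Approximate Nash equilibria} \label{SectNash}

The sequence $(\nu_N)$ is \emph{$\nu$-chaotic} if, for each $k$, the marginal
of $\nu_N$ on the first $k$ coordinates converges weakly to $\nu^{\otimes k}$.
Given $u\in\mathcal U_1$, define $\bu^N$ by
$u_i^N(t,\phi_1,\dots,\phi_N)\doteq u(t,\phi_i)$.

\begin{thrm}[Campi and Fischer] \label{ThNash}
Assume (H1)--(H5) and (ND). Let $(\nu,u,\mathfrak p)$ be a feedback solution of
the mean field game, and let $(\nu_N)$ be $\nu$-chaotic. Suppose that, for
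almost every $t\in[0,T]$, the map $u(t,\cdot)$ is continuous at
$\Theta_\nu$-almost every point of $\mathcal X$. Then $\bu^N$ is admissible
and, for every $\epsilon>0$, it is an $\epsilon$-Nash equilibrium for all
sufficiently large $N$.
\end{thrm}

\begin{proof}
Admissibility was noted in Section~\ref{SectNPlayer}. Write
$V\doteq V(\nu;\mathfrak p)$. Take an arbitrary sequence of deviations
$v_N\in\mathcal U_N$, $N\ge2$, and let $\bX$ solve \eqref{EqNPlayer} under
$[\bu^{N,-1},v_N]$. We mostly suppress the index $N$. The letter $C$ denotes
constants that do not depend on $N$, $v_N$, $i$ or $t$.

By Lemma~\ref{LemmaMatching} and (G2), we may choose the stochastic basis so
that it carries $\mathcal F_0$-measurable i.i.d.\ variables
$\xi_1,\dots,\xi_N$ with law $\nu$, for which the distances
$r_i\doteq|\xi_i-X_i(0)|$ are identically distributed and
\[
 \rho_N\doteq\Mean[r_1]\longrightarrow0.
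\]

\medskip
\textbf{Step 1.} We attach to each player a modified trajectory and a weight.
Let $n_i\doteq(\xi_i-X_i(0))/r_i$, with $n_i\doteq0$ if $r_i=0$, and set
\[
 Y_i(t)\doteq X_i(t)+(r_i-t)^+\,n_i.
\]
Thus $Y_i(0)=\xi_i$, $\|Y_i-X_i\|\le r_i$, and $Y_i(t)=X_i(t)$ for $t\ge r_i$.
Define the actual actions $\gamma_i$ and the modified actions $\alpha_i$ by
\[
 \gamma_1(t)=\alpha_1(t)\doteq v_N(t,\bX),\qquad
 \gamma_i(t)\doteq u(t,X_i),\quad\alpha_i(t)\doteq u(t,Y_i)\quad(i\ge2).
\]
Then
\begin{equation} \label{EqModified}
 dY_i(t)=\bigl(\alpha_i(t)+\bar b(t,Y_i(t),m(t))\bigr)dt
 +\sigma\bigl(dW_i(t)+\beta_i(t)dt\bigr),
\end{equation}
where $\beta_i$ is given by
\begin{equation} \label{EqBeta}
 \sigma\beta_i(t)\doteq\gamma_i(t)-\alpha_i(t)
 +\bar b(t,X_i(t),m^N(t))-\bar b(t,Y_i(t),m(t))-n_i\one_{\{t<r_i\}}.
\end{equation}
Note that $|\beta_i|\le C$. Let $L_i$ solve $dL_i=-L_i\beta_i\cdot dW_i$ with
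$L_i(0)=1$, and set $\Qrb_i\doteq L_i(T)\cdot\Prb$.

By (G1) and \eqref{EqModified}, under $\Qrb_i$ the process $Y_i$ is the state
process \eqref{EqLimit} of an open-loop control with actions $\alpha_i$. For
$i\ge2$, these are the feedback actions $u(t,Y_i)$, so that $Y_i$ has law
$\theta$ under $\Qrb_i$. By the definition of $V$ and
Definition~\ref{DefMFG}(i),
\begin{equation} \label{EqWeightedCosts}
 \Mean[L_1(T)\,G(Y_1,m,\alpha_1)]\ge V,\qquad
 \Mean[L_2(T)\,G(Y_2,m,\alpha_2)]=V.
\end{equation}

Now let $2\le i<j$. As $W_i$ and $W_j$ are independent, $L_iL_j$ is the density
in (G1) for the Wiener process $(W_i,W_j)$ and the integrand
$(\beta_i,\beta_j)$. Under this density, $(Y_i,Y_j)$ solves two uncoupled
copies of \eqref{EqLimit} with feedback $u$ and initial law $\nu\otimes\nu$.
Uniqueness in law in dimension $2d$ shows that
\begin{equation} \label{EqPair}
 (Y_i,Y_j)\text{ has law }\theta\otimes\theta\text{ under }
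 L_i(T)L_j(T)\cdot\Prb.
\end{equation}

\medskip
\textbf{Step 2.} We check that the modification is negligible. Let
$B_i\doteq\{\tau(X_i)\wedge\tau(Y_i)\wedge T\le r_i\}$. Outside $B_i$, the two
trajectories merge before either has left $O$ and before time $T$. They
therefore have the same exit time and the same terminal cost. Set
\[
 e_i(t)\doteq\one_{B_i}+\one_{\{t<r_i\}}+|\gamma_i(t)-\alpha_i(t)|,\qquad
 \delta_N(t)\doteq\max_{i}\Mean[e_i(t)].
\]
We have $e_i\le C$, hence $e_i^2\le Ce_i$. We claim that
\begin{equation} \label{EqZeta}
 \zeta_N\doteq\frac1N+\int_0^T\delta_N(t)\,dt\longrightarrow0.
\end{equation}

For $t\le r_i\wedge T$, both $X_i(t)$ and $Y_i(t)$ lie within distance
$Cr_i+|\sigma W_i(t)|$ of $\xi_i$, and $\xi_i$ is at distance at least $\kappa$
from the complement of $O$. By the inequalities of Markov and Doob,
\begin{equation} \label{EqBad}
 \Prb(B_i)\le\Prb(r_i\ge T)+\Prb\Bigl(Cr_i\ge\frac\kappa2\Bigr)
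 +\Prb\Bigl(\sup_{t\le r_i\wedge T}|\sigma W_i(t)|\ge\frac\kappa2\Bigr)
 \le C\rho_N.
\end{equation}
The second term of $e_i$ contributes at most
$\int_0^T\Prb(t<r_1)\,dt\le\rho_N$ to $\zeta_N$.

The third term vanishes for $i=1$. Fix $t$ such that $u(t,\cdot)$ is
$\Theta_\nu$-almost surely, hence $\theta$-almost surely, continuous, and take
any sequence of indices $i=i_N\ge2$. Under $\Qrb_i$, the trajectory $Y_i$ has
law $\theta$. Moreover, $\Mean_{\Qrb_i}\|X_i-Y_i\|\le\rho_N$ because $r_i$ is
$\mathcal F_0$-measurable. Under $\Qrb_i$, the pair $(X_i,Y_i)$ thus converges
in law to $(Y,Y)$ with $Y\sim\theta$. By the Cauchy--Schwarz inequality, (G1)
and the mapping theorem \cite[Theorem~5.1]{Bi},
\[
 \bigl(\Mean|\gamma_i(t)-\alpha_i(t)|\bigr)^2\le
 \Mean\bigl[L_i(T)^{-1}\bigr]\;
 \Mean_{\Qrb_i}\bigl[|u(t,X_i)-u(t,Y_i)|^2\bigr]\longrightarrow0.
\]
Choosing $i_N$ to maximize the left-hand side and using dominated convergence
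in $t$, we obtain \eqref{EqZeta}.

\medskip
\textbf{Step 3.} This is the main estimate. With
\[
 \Delta(t)\doteq|m^N(t)-m(t)|,\qquad
 D(t)\doteq\max_i\Mean\bigl[(L_i(t)-1)^2\bigr],
\]
we show that
\begin{equation} \label{EqMain}
 D(T)+\int_0^T\Mean[\Delta(t)^2]\,dt\le C\zeta_N.
\end{equation}

Define a bounded function $g_t\colon\mathcal X\to\R^{1+d_0}$, depending only on
the trajectory up to time $t$, by
\[
 g_t(\phi)\doteq\one_{\{\tau(\phi)>t\}}\bigl(1,w(\phi(t))\bigr)
 -q(t)\bigl(1,m(t)\bigr).
\]
Definition~\ref{DefMFG}(ii) says that $\int g_t\,d\theta=0$. Let $q^N(t)$ be
the fraction of players with $\tau(X_i)>t$. Then, even when this fraction is
zero,
\[
 Z(t)\doteq\frac1N\sum_{i=1}^Ng_t(X_i)=\bigl(q^N-q,\;q^Nm^N-qm\bigr)(t).
\]
Since $q\,(m^N-m)=(q^Nm^N-qm)-(q^N-q)\,m^N$, the bound \eqref{EqSurvival} gives
$\Delta(t)\le C|Z(t)|$. Now insert the weights:
\begin{align*}
 Z(t)={}&\frac{g_t(X_1)}N+\frac1N\sum_{i=2}^NL_i(t)\,g_t(Y_i)\\
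 &+\frac1N\sum_{i=2}^N\bigl(1-L_i(t)\bigr)g_t(Y_i)
 +\frac1N\sum_{i=2}^N\bigl(g_t(X_i)-g_t(Y_i)\bigr).
\end{align*}
The terms of the first sum are bounded in $L^2(\Prb)$ by (G1). They are also
orthogonal. Indeed, for $i\ne j$, the martingale property of $L_iL_j$ and
\eqref{EqPair} yield
\[
 \Mean\bigl[L_i(t)L_j(t)\;g_t(Y_i)\cdot g_t(Y_j)\bigr]
 =\Bigl|\int g_t\,d\theta\Bigr|^2=0.
\]
Each term of the second sum has second moment at most $CD(t)$. The terms of the
third sum vanish outside $B_i\cup\{t<r_i\}$, so they are bounded by $Ce_i(t)$.
Altogether,
\begin{equation} \label{EqDelta}
 \Mean[\Delta(t)^2]\le C\Bigl(\frac1N+D(t)+\delta_N(t)\Bigr).
\end{equation}

On the other hand, $|\beta_i|\le C(e_i+\Delta)$ by \eqref{EqBeta}, (H1) and
(H3). Using It\^o's isometry, the inequality $L_i^2\le2(L_i-1)^2+2$ and the
boundedness of $\beta_i$, we find that
\begin{equation} \label{EqIsometry}
 \Mean\bigl[(L_i(t)-1)^2\bigr]
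 =\int_0^t\Mean\bigl[L_i(s)^2|\beta_i(s)|^2\bigr]ds
 \le C\int_0^t\bigl(D(s)+\delta_N(s)+\Mean[\Delta(s)^2]\bigr)ds.
\end{equation}
Combining this with \eqref{EqDelta} gives $D(t)\le C\zeta_N+C\int_0^tD(s)\,ds$.
As $D$ is bounded, Gronwall's lemma shows that $D(t)\le C\zeta_N$ for all $t$.
Then \eqref{EqMain} follows from \eqref{EqDelta}.

\medskip
\textbf{Step 4.} It remains to compare the costs. Let $\lambda>0$. By uniform
continuity and boundedness of $f$, there is a constant $C_\lambda$ such that
\begin{equation} \label{EqModulus}
 |f(t,x,y,\gamma)-f(t,x,y',\gamma')|\le
 \lambda+C_\lambda\bigl(|y-y'|+|\gamma-\gamma'|\bigr)
\end{equation}
on the compact set $[0,T]\times\cl(O)\times\{|y|\le K\}\times\Gamma$. Outside
$B_i$, the trajectories $X_i$ and $Y_i$ have the same exit time and terminal
cost, and they agree from time $r_i$ on. On $B_i$, we have
$\int_0^Te_i(t)\,dt\ge T$. In both cases,
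\[
 \bigl|G(X_i,m^N,\gamma_i)-G(Y_i,m,\alpha_i)\bigr|\le
 \lambda T+C(1+C_\lambda)\int_0^T\bigl(e_i(t)+\Delta(t)\bigr)dt.
\]
Multiplying $G(Y_i,m,\alpha_i)$ by $L_i(T)$ changes its expectation by at most
$C\sqrt{D(T)}$. By \eqref{EqMain}, and since $\zeta_N\le C$, we get for every
$i$
\begin{equation} \label{EqCosts}
 \Bigl|J_i^N([\bu^{N,-1},v_N])-\Mean[L_i(T)\,G(Y_i,m,\alpha_i)]\Bigr|\le
 \lambda T+C(1+C_\lambda)\sqrt{\zeta_N}.
\end{equation}
By \eqref{EqZeta} and since $\lambda$ is arbitrary, the left-hand side tends to
zero.

We now use \eqref{EqWeightedCosts} twice, first with $i=1$ and $v_N$ a
$1/N$-optimal response, then with $i=2$ and $v_N=u_1^N$. This gives
\[
 \liminf_{N\to\infty}\,\inf_{v\in\mathcal U_N}J_1^N([\bu^{N,-1},v])\ge V,
 \qquad\lim_{N\to\infty}J_2^N(\bu^N)=V.
\]
By the symmetry of $\nu_N$ and uniqueness in law, neither $J_i^N(\bu^N)$ nor
$\inf_vJ_i^N([\bu^{N,-i},v])$ depends on $i$. The theorem follows.
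\end{proof}

\begin{rem}
The proof does not use the smoothness of $\partial O$, the convexity of
$\Gamma$, or the continuity of $w$ and $F$.
\end{rem}

The continuity of $u$ was needed only to compare $\gamma_i$ with $\alpha_i$ in
Step~2. In two common situations, this comparison is immediate.

\begin{crll} \label{CrllRate}
The conclusion of Theorem~\ref{ThNash} holds without the continuity assumption
on $u$ in each of the following cases:
\begin{itemize}
\item[(a)] $\nu_N=\nu^{\otimes N}$ for all $N$;
\item[(b)] $u(t,\phi)=\tilde u(t,\phi(t))$ for some Borel function $\tilde u$.
\end{itemize}
If, in addition, $f$ is Lipschitz in $(y,\gamma)$ uniformly in $(t,x)$, then
$\bu^N$ is an $\epsilon_N$-Nash equilibrium with $\epsilon_N=CN^{-1/2}$ in
case~(a), and with $\epsilon_N=C(N^{-1}+\rho_N)^{1/2}$ in case~(b), where
$\rho_N$ is as in Lemma~\ref{LemmaMatching}.
\end{crll}

\begin{proof}
In case (a), take $\xi_i\doteq X_i(0)$, so that $Y_i=X_i$ and $\rho_N=0$. In
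both cases, $\gamma_i(t)=\alpha_i(t)$ for $t\ge r_i$. Together with
\eqref{EqBad}, this gives $\zeta_N\le N^{-1}+C\rho_N$ whatever the deviation,
and Steps 3 and 4 apply unchanged. For Lipschitz $f$, take $\lambda=0$ in
\eqref{EqModulus} and \eqref{EqCosts}.
\end{proof}

\appendix
\section*{Appendix}
\section{Matching of the initial states}

The following fact is contained in \cite{HM}. We include its short proof.

\begin{lemma} \label{LemmaMatching}
Let $(\nu_N)$ be a $\nu$-chaotic sequence of symmetric measures, with $\nu$
supported in $O$ and $\nu_N$ in $O^N$. For each $N$, there are random vectors
$\eta\sim\nu_N$ and $\xi\sim\nu^{\otimes N}$ on a common probability space such
that the distances $|\eta_i-\xi_i|$, $i\in\{1,\dots,N\}$, are identically
distributed and their common mean $\rho_N$ tends to zero.
\end{lemma}

\begin{proof}
Take independent vectors $\eta'\sim\nu_N$ and $\xi'\sim\nu^{\otimes N}$. Let
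$p$ be the first permutation, in some fixed order, that minimizes
$\sum_j|\eta'_j-\xi'_{p(j)}|$. Let $s$ be a uniform random permutation
independent of $(\eta',\xi')$, and set
\[
 \eta_i\doteq\eta'_{s(i)},\qquad\xi_i\doteq\xi'_{p(s(i))}.
\]
Given $(\eta',\xi')$, each of $s$ and $p\circ s$ is uniform. By symmetry,
$\eta$ and $\xi$ therefore have the required laws. The law of
$|\eta_i-\xi_i|$ does not depend on $i$, and
\[
 \rho_N=\Mean\Bigl[\frac1N\sum_j|\eta'_j-\xi'_{p(j)}|\Bigr]
 =\Mean\Bigl[\mathcal W_1\Bigl(\frac1N\sum_j\delta_{\eta'_j},
 \frac1N\sum_j\delta_{\xi'_j}\Bigr)\Bigr].
\]
Here $\mathcal W_1$ is the Wasserstein distance. The second equality holds
because doubly stochastic matrices are convex combinations of permutation
matrices (Birkhoff's theorem).

For bounded continuous $\psi$, expanding the square and using chaoticity with
$k=1,2$ shows that $\frac1N\sum_j\psi(\eta'_j)\to\int\psi\,d\nu$ in $L^2$. The
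same is true for $\xi'$. Hence both empirical measures converge weakly to $\nu$
in probability. For probability measures on the compact set $\cl(O)$, the
distance $\mathcal W_1$ is bounded and metrizes weak convergence
\cite[Theorem~7.12]{Vi}. It follows that $\rho_N\to0$.
\end{proof}

\end{document}
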